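\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\div{\operatorname{div}}
\def\osc{\operatorname{osc}}
\def\K{\mathcal{K}}
\def\Kmo{\mathcal{K}^{-1}}
\def\RR{\mathbb{R}}
\def\Th{\mathcal{T}_h}
\def\Sh{\mathcal{S}_h}
\def\RT{\mathrm{RT}}
\def\BDM{\mathrm{BDM}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\bz{\mathbf{z}}
\def\be{\mathbf{e}}
\def\bI{\mathbf{I}}
\def\hk{\bar h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Multipoint flux methods of arbitrary order]{Multipoint flux mixed finite element methods\\ of arbitrary order on hybrid meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

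\begin{document}

\begin{abstract}
We study mixed finite element approximations of Darcy flow in which the velocity can be eliminated locally. Such methods are known for every order on nearly affine quadrilateral and hexahedral grids, and Egger and Radu obtained second order on simplicial and hybrid meshes. Here we construct methods of every order $k+1$ on simplicial, hybrid, and general polytopal meshes. The mass matrix is localized by a partition of unity instead of a quadrature rule. The velocity is $H(\div)$-conforming, the pressure solves a symmetric positive definite system coupling only cells with a common vertex, and local post-processing yields order $k+2$. On simplicial meshes the method uses the standard pair $\BDM_{k+1}$--$P_k$, the estimates are optimal in the polynomial degree, and, up to an explicit data term, the velocity error never exceeds that of the Raviart--Thomas method without lumping. This comparison requires neither shape regularity nor smoothness of the conductivity.
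\end{abstract}

\maketitle

\begin{quote}
{\small {\bf AMS-classification (2020):} 65N30, 65N15, 76M10, 76S05}
\end{quote}

\section{Introduction}\label{sec:intro}

The velocity $u$ and pressure $p$ of a fluid in a porous medium with conductivity $\K$ satisfy
\begin{alignat}{2}
\Kmo u+\nabla p&=0 \qquad&&\text{in }\Omega,\label{eq:sys1}\\
\div u&=f &&\text{in }\Omega,\label{eq:sys2}\\
p&=g &&\text{on }\partial\Omega.\label{eq:sys3}
\end{alignat}
Mixed finite elements give conservative velocities for this problem and cope well with rough coefficients, at the price of an indefinite linear system. The \emph{multipoint flux mixed finite element method} of Wheeler and Yotov \cite{WY06}, see also \cite{BFM06}, avoids this price. One seeks $u_h\in V_h\subset H(\div,\Omega)$ and $p_h\in Q_h\subset L^2(\Omega)$ with
\begin{alignat}{2}
(u_h,v_h)_{\K,h}-(p_h,\div v_h)&=-\langle g,n\cdot v_h\rangle_{\partial\Omega}\qquad&&\forall v_h\in V_h,\label{eq:lump1}\\
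(\div u_h,q_h)&=(f,q_h)&&\forall q_h\in Q_h,\label{eq:lump2}
\end{alignat}
where $(\cdot,\cdot)_{\K,h}$ is a lumped version of $(\Kmo\cdot,\cdot)$. It is chosen so that the problem can be written as
\begin{align}\label{eq:alg}
\mathsf M\mathsf u-\mathsf B^\top\mathsf p=\mathsf g,\qquad \mathsf B\mathsf u=\mathsf f
\end{align}
with a block diagonal matrix $\mathsf M$. What remains after eliminating $\mathsf u$ is the cell-centered system
\begin{align}\label{eq:schur}
\mathsf B\mathsf M^{-1}\mathsf B^\top\mathsf p=\mathsf f-\mathsf B\mathsf M^{-1}\mathsf g,
\end{align}
which is symmetric positive definite and couples only cells with a common vertex.

The method of \cite{WY06} is of first order, and so are its extensions to hexahedra \cite{IWY10}, to distorted grids \cite{WXY12}, and to polyhedra \cite{LSY09}. Ambartsumyan, Khattatov, Lee, and Yotov \cite{AKLY19} reached arbitrary order on $h^2$-perturbed parallelograms and parallelepipeds by tensor product Gauss--Lobatto rules. For differential forms, one similarly has the lowest order on simplicial meshes \cite{LW18} and all orders on cubical meshes \cite{Lee19}. Egger and Radu \cite{ER18} treated hybrid meshes of affine triangles, quadrilaterals, tetrahedra, hexahedra, and prisms. Their main result \cite[Theorem~5.10]{ER18} states that, for piecewise $W^{2,\infty}$ conductivities,
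\begin{align}\label{eq:old}
\|u-u_h\|_{L^2(\Omega)}\le Ch^2\qquad\text{and}\qquad\|p-\widetilde p_h\|_{L^2(\Omega)}\le Ch^3,
\end{align}
where $\widetilde p_h$ is a post-processed pressure and the second bound uses elliptic regularity. Further elements of this kind are developed in \cite{ER20,Radu22}. Each needs a quadrature rule and a finite element space fitted to one another, and the lack of a recipe for arbitrary degree on simplices is pointed out in \cite{WKCS24}. Staggered discontinuous Galerkin and dual cell methods \cite{CE09,WKCS24,CKSW26} do have block diagonal mass matrices for every degree, but their vector fields are not globally conforming.

\bigskip

In this paper, we construct a method of the form \eqref{eq:lump1}--\eqref{eq:schur} for every $k\ge0$ and prove that
\begin{align}\label{eq:new}
\|u-u_h\|_{L^2(\Omega)}+\|p-p_h\|_{L^2(\Omega)}\le Ch^{k+1}
\qquad\text{and}\qquad
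\|p-\widetilde p_h\|_{L^2(\Omega)}\le Ch^{k+2},
\end{align}
the second bound again under elliptic regularity; see Theorem~\ref{thm:main}. The result covers all meshes of \cite{ER18}, and also pyramids, distorted quadrilaterals, and general polytopal cells.

The idea is to write the velocity as $u_h=\sum_a\lambda_au_a$, where $\lambda_a$ is the hat function of the vertex $a$ and $u_a$ is a conforming field of degree $k$ on the patch around $a$, and to use the energy
\begin{align*}
\sum\nolimits_a(\lambda_a\Kmo u_a,u_a)\qquad\text{in place of}\qquad(\Kmo u_h,u_h).
\end{align*}
Different vertices are then decoupled. There is no consistency error, since the exact velocity is represented by $u_a=u$. For $k\ge1$ the representation of $u_h$ is not unique, so $\mathsf u$ in \eqref{eq:alg} is the coefficient vector in a generating system of $V_h$. This has no effect on the structure of \eqref{eq:schur}.

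On simplicial meshes we obtain considerably more than \eqref{eq:new}. The spaces are $\BDM_{k+1}$ and $P_k$ without enrichment, and the error bounds are optimal in $k$ as well as in $h$. If $u_h^{\RT}$ is the Raviart--Thomas solution with the same pressure space and the exact mass matrix, then
\begin{align}\label{eq:compintro}
\|\K^{-1/2}(u-u_h)\|_{L^2(\Omega)}^2\le\|\K^{-1/2}(u-u_h^{\RT})\|_{L^2(\Omega)}^2+\osc(f)^2
\end{align}
with an explicit data term, on every mesh and for every measurable uniformly elliptic $\K$. For piecewise constant $\K$, we also show that
\begin{align}\label{eq:equivintro}
(\Kmo v_h,v_h)\le(v_h,v_h)_{\K,h}\le\Big(2+\frac d{k+1}\Big)(\Kmo v_h,v_h),
\end{align}
where $d$ is the space dimension and both constants are sharp. For such $\K$, the construction reduces to the vertex rule of \cite{WY06} if $k=0$, and to the Gauss--Lobatto rule if $d=1$.

Several ingredients are familiar from other contexts. Products of hat functions and local spaces underlie the partition of unity method \cite{MB96}. Patch problems involving hat functions are a standard tool of a posteriori error estimation \cite{CF00,MNS03,BS08}. The inverse of our lumped mass matrix has additive Schwarz form \cite{TW05}; other sparse inverse mass matrices were constructed at lowest order in \cite{PTS20}, and as preconditioners in \cite{KSW26}. We also use the known spectrum of the Legendre operator on a simplex \cite{BS00} and the post-processing of Stenberg \cite{St91}. To the best of our knowledge, the lumping procedure and the results \eqref{eq:new}--\eqref{eq:equivintro} for it are new.

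\bigskip

Section~\ref{sec:prelim} fixes the notation. The method is defined in Section~\ref{sec:mixed}, where we also prove \eqref{eq:equivintro}. The comparison \eqref{eq:compintro} is derived in Section~\ref{sec:basic}, and the convergence rates in Section~\ref{sec:rates}. Section~\ref{sec:elements} describes the local spaces for the usual cell types, and Section~\ref{sec:example} computes the lumped scalar product in a model case.

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\RR^d$, $d\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron, and let $f\in L^2(\Omega)$ and $g\in H^{1/2}(\partial\Omega)$. The conductivity $\K\in L^\infty(\Omega)^{d\times d}$ is symmetric, with eigenvalues in $[\underline\kappa,\overline\kappa]\subset(0,\infty)$ almost everywhere. We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the scalar product and norm of $L^2(D)$, drop the index if $D=\Omega$, and set $\|v\|_\K^2=(\Kmo v,v)$.

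By the Lax--Milgram lemma, \eqref{eq:sys1}--\eqref{eq:sys3} has a unique solution $(u,p)\in H(\div,\Omega)\times H^1(\Omega)$. It satisfies $\div u=f$ and
\begin{align}\label{eq:var}
(\Kmo u,v)-(p,\div v)=-\langle g,n\cdot v\rangle_{\partial\Omega}\qquad\forall v\in H(\div,\Omega).
\end{align}
The pressure estimates use the following classical facts.

\begin{lemma}\label{lem:dual}
For every $r\in L^2(\Omega)$ there is $z\in H^1(\Omega)^d$ with $\div z=r$ and $\|z\|_{H^1(\Omega)}\le C\|r\|$. If $\Omega$ is convex and $\K\in W^{1,\infty}(\Omega)$, one can take $z=-\K\nabla\phi$ with $\phi\in H_0^1(\Omega)$ and $\|\phi\|_{H^2(\Omega)}\le C\|r\|$.
\end{lemma}
\begin{proof}
The second claim is $H^2$-regularity on convex domains \cite[Theorem~3.2.1.2]{Gr85}. For the first, extend $r$ by zero to a ball containing $\Omega$ and apply the second claim there with $\K=I$.
\end{proof}

\section{Mixed finite element discretization}\label{sec:mixed}

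\subsection{Mesh}

Let $\Th$ be a partition of $\Omega$ into polytopal cells $T$ of diameter $h_T$, and let $h=\max_Th_T$. We assume throughout that
\begin{itemize}
\item[(A1)] there is a conforming simplicial mesh $\Sh$ of $\Omega$ such that each cell is a union of simplices $S\in\Sh$, and cells which are simplices are not subdivided.
\end{itemize}
The set of subdivided cells is $\Th'=\Th\setminus\Sh$. It is empty for a simplicial mesh. By a vertex we mean a vertex of $\Sh$; for the usual hybrid meshes these are just the vertices of $\Th$, see Section~\ref{sec:elements}. For a vertex $a$, let $\omega_a$ be the union of the simplices containing $a$, and let $\lambda_a$ be the continuous piecewise linear hat function. Then
\begin{align}\label{eq:pou}
\lambda_a\ge0,\qquad\sum\nolimits_a\lambda_a(x)=1,\qquad\sum\nolimits_a\lambda_a(x)\,(a-x)=0.
\end{align}
Broken Sobolev and polynomial spaces are denoted by $H^s(\Th)$, $P_j(\Sh)$, and so on. Shape regularity will not be needed before Section~\ref{sec:rates}.

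\subsection{Approximation spaces}

Fix $k\ge0$. The velocity space $V_h$ and two auxiliary subspaces are
\begin{align*}
V_h&=P_{k+1}(\Sh)^d\cap H(\div,\Omega),\\
\RT_h&=\big(P_k(\Sh)^d+xP_k(\Sh)\big)\cap H(\div,\Omega),\\
V_h^*&=P_k(\Sh)^d\cap H(\div,\Omega).
\end{align*}
One has $V_h^*\subset\RT_h\subset V_h$ and $\div\RT_h=\div V_h=P_k(\Sh)$; see \cite{BBF13}. Let $\pi_h^j$ be the $L^2$-orthogonal projection onto $P_j(\Sh)$, with the conventions $P_{-1}=\{0\}$ and $\pi_h=\pi_h^k$. As pressure space we take
\begin{align}\label{eq:Qh}
Q_h=\pi_hP_{k+1}(\Th),\qquad\text{so that}\qquad P_k(\Th)\subset Q_h\subset P_k(\Sh).
\end{align}
This is the product of the local spaces $Q_T=\pi_hP_{k+1}(T)$. On a simplex, $Q_T=P_k(T)$. On any other cell the pressure is described by a single polynomial of degree $k+1$, however many simplices the cell contains.

\subsection{Mass lumping}

For each vertex $a$, let $W_a$ be the space of vector fields on $\omega_a$ which belong to $P_k(S)^d$ on every simplex $S\subset\omega_a$ and have a continuous normal component across every facet shared by two such simplices. These are exactly the interior facets of $\Sh$ which contain $a$. We set
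\begin{align*}
W_h=\prod\nolimits_aW_a\ \subset\ X=\prod\nolimits_aL^2(\omega_a)^d.
\end{align*}
For $\bw=(w_a)_a$ and $\bz=(z_a)_a$ in $X$, and for $v\in L^2(\Omega)^d$, we define
\begin{align*}
m(\bw,\bz)=\sum\nolimits_a(\lambda_a\Kmo w_a,z_a)_{\omega_a},\qquad
\Sigma\bw=\sum\nolimits_a\lambda_aw_a,\qquad
Ev=(v|_{\omega_a})_a,
\end{align*}
where $\lambda_aw_a$ is extended by zero. The form $m$ is a scalar product on $X$, and we denote its norm by $\tn{\cdot}$.

\begin{lemma}\label{lem:basic}
One has $\Sigma W_h\subset V_h$ and $EV_h^*\subset W_h$. For all $v\in L^2(\Omega)^d$ and $\bw\in X$, there holds $\Sigma Ev=v$ and
\begin{align}
m(Ev,\bw)&=(\Kmo v,\Sigma\bw),\label{eq:adj}\\
\tn{Ev-\bw}^2&=\|v-\Sigma\bw\|_\K^2+\tn{\bw-E\Sigma\bw}^2.\label{eq:pyth}
\end{align}
In particular, $\tn{Ev}=\|v\|_\K$ and $\|\Sigma\bw\|_\K\le\tn{\bw}$.
\end{lemma}
\begin{proof}
For $w_a\in W_a$, the field $\lambda_aw_a$ has degree at most $k+1$. Its normal component is continuous across interior facets containing $a$, and it vanishes on facets not containing $a$. Hence $\lambda_aw_a\in V_h$. The inclusion $EV_h^*\subset W_h$ and identity \eqref{eq:adj} hold by definition, and $\Sigma Ev=v$ by \eqref{eq:pou}. Thus $\tn{Ev}=\|v\|_\K$. Since $\bw-E\Sigma\bw$ lies in the kernel of $\Sigma$, it is orthogonal to the range of $E$ by \eqref{eq:adj}, and this gives \eqref{eq:pyth}.
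\end{proof}

To show that $\Sigma$ maps $W_h$ onto $V_h$ in a stable way, we use on each $S\in\Sh$ the matrix field
\begin{align}\label{eq:A}
A=\sum_a\lambda_a(a-x)(a-x)^\top=\sum_a\lambda_aaa^\top-xx^\top=\frac12\sum_{a,c}\lambda_a\lambda_c(c-a)(c-a)^\top.
\end{align}
Here $a$ and $c$ run over the vertices of $S$, and the three expressions agree by \eqref{eq:pou}. The spectrum of the Legendre operator $\mathcal Lq=-\div(A\nabla q)$ is well known \cite{BS00}; we include the short argument.

\begin{lemma}\label{lem:legendre}
Let $q\in P_j(S)$. Then $A\nabla q\in P_j(S)^d+xP_j(S)$, $n\cdot A\nabla q=0$ on $\partial S$, and
\begin{align}\label{eq:legendre}
(A\nabla q,\nabla q)_S\le j(j+d)\|q\|_S^2.
\end{align}
If $q$ is orthogonal to $P_{j-1}(S)$, then $\mathcal Lq=j(j+d)q$.
\end{lemma}
\begin{proof}
Let $x$ lie on a facet $F$ of $S$. For each vertex $a$, either $\lambda_a(x)=0$ or $a-x$ is tangential to $F$. Hence $An=0$ on $\partial S$, and $(\mathcal Lq,q')_S=(A\nabla q,\nabla q')_S$ for all polynomials $q,q'$. Euler's identity for homogeneous polynomials gives
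\begin{align}\label{eq:euler}
x\cdot\nabla q-jq\in P_{j-1}(S)\qquad\text{for all }q\in P_j(S).
\end{align}
By the second expression in \eqref{eq:A}, we get $A\nabla q+jxq\in P_j(S)^d$, and taking the divergence yields $\mathcal Lq-j(j+d)q\in P_{j-1}(S)$. So the symmetric operator $\mathcal L$ maps each space $P_i(S)$ into itself. If $q\perp P_{j-1}(S)$, then $\mathcal Lq-j(j+d)q$ is therefore also orthogonal to $P_{j-1}(S)$ and must vanish. Expanding a general $q\in P_j(S)$ into orthogonal polynomials proves \eqref{eq:legendre}.
\end{proof}

Let $\theta\ge1$ be such that on each $S\in\Sh$ there is a constant symmetric positive definite matrix $\K_S$ with $\K_S\le\K\le\theta\K_S$. One can always take $\theta=\overline\kappa/\underline\kappa$, and $\theta=1$ if $\K$ is piecewise constant.

\begin{lemma}\label{lem:split}
For $v\in V_h$, define $\bw=(w_a)_a$ simplex by simplex through
\begin{align}\label{eq:split}
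w_a=v+\frac1{k+1}\big((a-x)\cdot\nabla\big)v.
\end{align}
Then $\bw\in W_h$, $\Sigma\bw=v$, and $\tn{\bw-Ev}^2\le\theta\big(1+\frac d{k+1}\big)\|v\|_\K^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:euler} with $j=k+1$, the field $w_a$ has degree at most $k$. On an interior facet $F$ containing $a$, the derivative $(a-x)\cdot\nabla$ is tangential. As the jump of $n\cdot v$ vanishes identically on $F$, so does the jump of $n\cdot w_a$. Thus $w_a\in W_a$, and $\Sigma\bw=v$ follows from \eqref{eq:pou}. On a simplex $S$, put $y=\K_S^{-1/2}v$. Using $\Kmo\le\K_S^{-1}$, the first expression in \eqref{eq:A}, and \eqref{eq:legendre}, we find
\begin{align*}
\sum_a\big(\lambda_a\Kmo(w_a-v),w_a-v\big)_S\le\frac1{(k+1)^2}\sum_{i=1}^d(A\nabla y_i,\nabla y_i)_S\le\frac{k+1+d}{k+1}\|y\|_S^2.
\end{align*}
It remains to note that $\|y\|_S^2\le\theta(\Kmo v,v)_S$ and to sum over $S$.
\end{proof}

Every $v\in V_h$ thus has a unique preimage $\Sigma^+v\in W_h$ of minimal norm. It is characterized among the preimages by being $m$-orthogonal to $W_h\cap\ker\Sigma$. We define the \emph{lumped scalar product} on $V_h$ by
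\begin{align}\label{eq:lumped}
(v,v')_{\K,h}=m(\Sigma^+v,\Sigma^+v').
\end{align}

\begin{lemma}\label{lem:lumped}
For all $v^*\in V_h^*$ and $v\in V_h$, one has $(v^*,v)_{\K,h}=(\Kmo v^*,v)$ and
\begin{align}\label{eq:equiv}
\|v\|_\K^2\le(v,v)_{\K,h}\le\Big(1+\theta+\frac{\theta d}{k+1}\Big)\|v\|_\K^2.
\end{align}
Given bases of $V_h$ and of the spaces $W_a$, the inverse of the Gram matrix of \eqref{eq:lumped} is
\begin{align}\label{eq:inverse}
\sum\nolimits_a\mathsf R_a\mathsf M_a^{-1}\mathsf R_a^\top,
\end{align}
where $\mathsf M_a$ represents $(\lambda_a\Kmo\cdot,\cdot)_{\omega_a}$ on $W_a$, and $\mathsf R_a$ represents the map $w_a\mapsto\lambda_aw_a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, $Ev^*\in W_h$ is a preimage of $v^*$ orthogonal to $\ker\Sigma$. Hence $\Sigma^+v^*=Ev^*$, and the first claim follows from \eqref{eq:adj}. The lower bound in \eqref{eq:equiv} is contained in Lemma~\ref{lem:basic}. For $\bw$ as in \eqref{eq:split}, minimality and \eqref{eq:pyth} give $(v,v)_{\K,h}\le\tn{\bw}^2=\|v\|_\K^2+\tn{\bw-Ev}^2$, so Lemma~\ref{lem:split} yields the upper bound. Finally, let $\mathsf M=\operatorname{diag}(\mathsf M_a)$ and let $\mathsf R$ be the matrix of $\Sigma$. Then $\Sigma^+$ has the matrix $\mathsf M^{-1}\mathsf R^\top(\mathsf R\mathsf M^{-1}\mathsf R^\top)^{-1}$, and so the Gram matrix is $(\mathsf R\mathsf M^{-1}\mathsf R^\top)^{-1}$.
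\end{proof}

\subsection{Discrete variational problem}

The operator $\Sigma^+$ never has to be computed, because the method can be stated directly in $W_h$.

\begin{problem}\label{prob:main}
Find $\bu_h=(u_a)_a\in W_h$ and $p_h\in Q_h$ such that
\begin{alignat}{2}
m(\bu_h,\bw)-(p_h,\div\Sigma\bw)&=-\langle g,n\cdot\Sigma\bw\rangle_{\partial\Omega}\qquad&&\forall\bw\in W_h,\label{eq:h1}\\
(\div\Sigma\bu_h,q_h)&=(f,q_h)&&\forall q_h\in Q_h,\label{eq:h2}
\end{alignat}
and set $u_h=\Sigma\bu_h\in V_h$.
\end{problem}

\begin{lemma}\label{lem:wellposed}
Problem~\ref{prob:main} has a unique solution, and $(u_h,p_h)$ satisfies \eqref{eq:lump1}--\eqref{eq:lump2}. The problem has the algebraic form \eqref{eq:alg} with $\mathsf M=\operatorname{diag}(\mathsf M_a)$. The matrix in \eqref{eq:schur} is symmetric positive definite and couples only cells with a common vertex.
\end{lemma}
\begin{proof}
Equation \eqref{eq:h1} splits into the independent patch problems
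\begin{align}\label{eq:local}
(\lambda_a\Kmo u_a,w)_{\omega_a}=(p_h,\div(\lambda_aw))_{\omega_a}-\langle g,\lambda_a\,n\cdot w\rangle_{\partial\Omega}\qquad\forall w\in W_a.
\end{align}
With a basis of $Q_h$ chosen cell by cell, this gives \eqref{eq:alg} and $\mathsf B\mathsf M^{-1}\mathsf B^\top=\sum_a\mathsf B_a\mathsf M_a^{-1}\mathsf B_a^\top$, where $\mathsf B_a$ has nonzero rows only for cells containing $a$. By Lemma~\ref{lem:split}, $\div\Sigma W_h=P_k(\Sh)\supset Q_h$. Hence $\mathsf B$ has full row rank, which implies definiteness and unique solvability. Testing \eqref{eq:h1} with $\bw\in W_h\cap\ker\Sigma$ shows that $\bu_h=\Sigma^+u_h$, and the choice $\bw=\Sigma^+v_h$ then gives \eqref{eq:lump1}.
\end{proof}

\section{Basic estimates}\label{sec:basic}

The results of this section use only (A1) and the standing assumptions on the data.

\subsection{Consistency}

Let $\be=Eu-\bu_h\in X$, so that $\Sigma\be=u-u_h$. By \eqref{eq:adj} and \eqref{eq:var}, the pair $(Eu,p)$ satisfies \eqref{eq:h1}--\eqref{eq:h2} exactly. Therefore
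\begin{alignat}{2}
m(\be,\bw)&=(p-p_h,\div\Sigma\bw)\qquad&&\forall\bw\in W_h,\label{eq:err1}\\
(\div(u-u_h),q_h)&=0&&\forall q_h\in Q_h.\label{eq:err2}
\end{alignat}
Since $P_k(\Th)\subset Q_h$, the second equation includes conservation of mass on every cell.

\subsection{Approximation error}

We have to approximate $Eu$ by an element $\bw\in W_h$ with $\div\Sigma\bw=\pi_hf$. The space $EV_h^*$ is too small for this constraint, and the splitting \eqref{eq:split} is only first order accurate. For Raviart--Thomas fields there is a better one. Let $h_S$ be the diameter of $S$, let $\kappa_S$ be the essential infimum over $S$ of the smallest eigenvalue of $\K$, and put
\begin{align}\label{eq:osc}
\osc(f)^2=\sum_{S\in\Sh}\frac{h_S^2}{(k+1)^2\kappa_S}\|(\pi_h^k-\pi_h^{k-1})f\|_S^2.
\end{align}
Note that $\osc(\pi_hf)=\osc(f)$.

\begin{lemma}\label{lem:rt}
For every $v\in\RT_h$ there is $\bw\in W_h$ with $\Sigma\bw=v$ and $\tn{\bw-Ev}\le\osc(\div v)$.
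\end{lemma}
\begin{proof}
Let $r=(\pi_h^k-\pi_h^{k-1})\div v$. It suffices to find $\bw\in W_h$ with $\Sigma\bw=v$ and
\begin{align}\label{eq:goal}
\int_S\sum_a\lambda_a|w_a-v|^2\,dx\le\frac{h_S^2}{(k+1)^2}\|r\|_S^2\qquad\text{for all }S\in\Sh.
\end{align}

(i) If $k=0$, then $v-rx/d$ is constant on $S$, and \eqref{eq:split} gives $w_a-v=r(a-x)/d$. The integrand in \eqref{eq:goal} equals $r^2d^{-2}\operatorname{tr}A$, and $\operatorname{tr}A\le h_S^2/2$ by the last expression in \eqref{eq:A}.

(ii) Let $k\ge1$. On each simplex, set
\begin{align*}
q=-\frac r{k(k+d)}\qquad\text{and}\qquad b=A\nabla q.
\end{align*}
By Lemma~\ref{lem:legendre}, $b\in\RT_h$ and $\div b=r$. Hence $v^*=v-b\in\RT_h$ has its divergence in $P_{k-1}(\Sh)$. Write $v^*|_S=y+x\widetilde q$ with $y\in P_k(S)^d$ and $\widetilde q$ homogeneous of degree $k$. The part of degree $k$ of $\div v^*$ is $(k+d)\widetilde q$, so $\widetilde q=0$ and $v^*\in V_h^*$.

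(iii) To split $b$, define on each $S\subset\omega_a$
\begin{align*}
b_a=\frac12\sum_c\lambda_c\,\big((c-a)\cdot\nabla q\big)\,(c-a)\in P_k(S)^d,
\end{align*}
where $c$ runs over the vertices of $S$. On a facet containing $a$, each term is either zero or tangential. Thus $b_a\in W_a$, and $\sum_a\lambda_ab_a=b$ by \eqref{eq:A}. The fields $w_a=v^*+b_a$ therefore define $\bw\in W_h$ with $\Sigma\bw=v$ and $w_a-v=b_a-b$. By Jensen's inequality with the weights $\lambda_c$,
\begin{align*}
\sum_a\lambda_a|b_a-b|^2=\sum_a\lambda_a|b_a|^2-|b|^2\le\frac{h_S^2}4\sum_{a,c}\lambda_a\lambda_c\big((c-a)\cdot\nabla q\big)^2=\frac{h_S^2}2\,\nabla q\cdot A\nabla q.
\end{align*}
By \eqref{eq:legendre}, the integral of the right-hand side over $S$ is at most $h_S^2\|r\|_S^2/(2k(k+d))$. Since $2k(k+d)\ge(k+1)^2$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Comparison with the Raviart--Thomas method}

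Let $u_h^{\RT}$ be the velocity of the standard mixed method in $\RT_h\times P_k(\Sh)$ with the exact mass matrix.

\begin{theorem}\label{thm:compare}
Let $\Th$ be any conforming simplicial mesh and let $k\ge0$. Then $\div u_h=\pi_hf$ and
\begin{align*}
\|u-u_h\|_\K^2\le\|u-u_h^{\RT}\|_\K^2+\osc(f)^2.
\end{align*}
\end{theorem}
\begin{proof}
Here $Q_h=P_k(\Sh)$, so $\div u_h=\pi_hf=\div u_h^{\RT}$. Let $\bw$ be given by Lemma~\ref{lem:rt} for $v=u_h^{\RT}$. Then $\div\Sigma(\bw-\bu_h)=0$, and \eqref{eq:err1} yields $m(\be,\bw-\bu_h)=0$. Together with Lemma~\ref{lem:basic}, this gives
\begin{align*}
\|u-u_h\|_\K^2\le\tn{\be}^2\le\tn{Eu-\bw}^2=\|u-u_h^{\RT}\|_\K^2+\tn{\bw-Eu_h^{\RT}}^2,
\end{align*}
and the last term is at most $\osc(f)^2$.
\end{proof}

\begin{remark}
The data term vanishes for $f\in P_{k-1}(\Th)$, in particular for flow without sources. The lumped method is then at least as accurate as the Raviart--Thomas method in the norm $\|\cdot\|_\K$, regardless of the anisotropy of the mesh, the contrast of $\K$, and the regularity of $u$.
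\end{remark}

\section{Estimates of arbitrary order}\label{sec:rates}

We return to general meshes and now require shape regularity in the following form:
\begin{itemize}
\item[(A2)] there is $\gamma>0$ such that every cell $T$ is star-shaped with respect to a ball of radius $\gamma h_T$, and every simplex $S\in\Sh$ with $S\subset T$ contains a ball of radius $\gamma h_T$.
\end{itemize}
In this section, (A1)--(A2) are always assumed, $s$ is an integer with $1\le s\le k+1$, and
\begin{align*}
\hk=\frac h{k+1},\qquad N_s=\|u\|_{H^s(\Th)}+|p|_{H^{s+1}(\Th')}.
\end{align*}
All norms on the right-hand sides of our estimates are assumed finite. Constants $C$ may depend on $\Omega$, $\gamma$, $s$, and the bounds assumed for $\K$. \emph{They depend on $k$ only if $\Th'\neq\emptyset$.}

We use two known approximation results, whose constants are independent of the polynomial degree. First, for integers $j\ge0$, $l\in\{0,1\}$, and $l\le t\le j+1$,
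\begin{align}\label{eq:hp}
\min_{q\in P_j(S)}|\phi-q|_{H^l(S)}\le C(t,\gamma)\Big(\frac{h_S}{j+1}\Big)^{t-l}|\phi|_{H^t(S)}\qquad\forall\phi\in H^t(S).
\end{align}
This is the standard $hp$-estimate, see \cite{BaSu87}, combined with the Bramble--Hilbert lemma. Second, for $v\in H(\div,\Omega)\cap H^s(\Sh)^d$, let $\Pi_hv$ be the best $L^2$-approximation of $v$ among all fields in $\RT_h$ with divergence $\pi_h\div v$. By Ern, Gudi, Smears, and Vohral\'ik \cite[Theorem~3.6]{EGSV22},
\begin{align}\label{eq:egsv}
\|v-\Pi_hv\|\le C\hk^s\|v\|_{H^s(\Sh)}.
\end{align}
If dependence on $k$ is allowed, \eqref{eq:egsv} already follows from canonical interpolation \cite{BBF13}.

\subsection{Estimates for the velocity}

We first transfer \eqref{eq:egsv} to the space $W_h$.

\begin{lemma}\label{lem:interp}
For $v\in H(\div,\Omega)\cap H^s(\Sh)^d$ there is $\bI_hv\in W_h$ with
\begin{align*}
\Sigma\bI_hv=\Pi_hv\qquad\text{and}\qquad\tn{Ev-\bI_hv}\le C\hk^s\|v\|_{H^s(\Sh)}.
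\end{align*}
\end{lemma}
\begin{proof}
Let $\bI_hv$ be given by Lemma~\ref{lem:rt} applied to $\Pi_hv$. By \eqref{eq:pyth},
\begin{align*}
\tn{Ev-\bI_hv}^2\le\|v-\Pi_hv\|_\K^2+\osc(\div v)^2.
\end{align*}
The first term is covered by \eqref{eq:egsv}, and $\osc(\div v)\le C\hk\|\div v-\pi_h^{k-1}\div v\|$. For $s=1$ we bound the last norm by $\|\div v\|$. For $s\ge2$ we have $k\ge1$ and $h/k\le2\hk$, and we apply \eqref{eq:hp} with $j=k-1$ and $t=s-1$.
\end{proof}

The next lemma is the reason for the choice \eqref{eq:Qh} of the pressure space.

\begin{lemma}\label{lem:kernel}
Let $v\in V_h$ satisfy $(\div v,q_h)=0$ for all $q_h\in Q_h$. Then
\begin{align*}
|(\phi,\div v)|\le C\hk^s|\phi|_{H^{s+1}(\Th')}\|v\|
\end{align*}
for all $\phi\in L^2(\Omega)$ with $\phi|_T\in H^{s+1}(T)$ for every $T\in\Th'$.
\end{lemma}
\begin{proof}
On a simplicial cell, $\div v\in P_k(T)=Q_T$ and so $\div v=0$. Let $T\in\Th'$. The Bramble--Hilbert lemma for star-shaped domains \cite[Lemma~4.3.8]{BrSc08} provides $q\in P_s(T)\subset P_{k+1}(T)$ with $\|\phi-q\|_T\le Ch_T^{s+1}|\phi|_{H^{s+1}(T)}$. As $\div v\in P_k(\Sh)$ and $\pi_hq\in Q_T$, we have $(q,\div v)_T=(\pi_hq,\div v)_T=0$. An inverse inequality on the simplices of $T$ then gives
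\begin{align*}
|(\phi,\div v)_T|\le\|\phi-q\|_T\|\div v\|_T\le Ch_T^s|\phi|_{H^{s+1}(T)}\|v\|_T.
\end{align*}
We sum over $T\in\Th'$ and recall that $C$ may depend on $k$ when such cells are present.
\end{proof}

\begin{lemma}\label{lem:velocity}
There holds $\|u-u_h\|_\K\le\tn{\be}\le C\hk^sN_s$ and $\|\Pi_hu-u_h\|\le C\hk^sN_s$.
\end{lemma}
\begin{proof}
Let $\bw=\bI_hu-\bu_h$. By \eqref{eq:h2} and $Q_h\subset P_k(\Sh)$, the field $\Sigma\bw=\Pi_hu-u_h$ satisfies
\begin{align}\label{eq:ker}
(\div(\Pi_hu-u_h),q_h)=(\pi_hf-f,q_h)=0\qquad\forall q_h\in Q_h.
\end{align}
Hence \eqref{eq:err1}, the two preceding lemmas, and $\|\Sigma\bw\|_\K\le\tn{\bw}$ give
\begin{align*}
\tn{\bw}^2=m(\bI_hu-Eu,\bw)+(p,\div\Sigma\bw)\le C\hk^sN_s\tn{\bw}.
\end{align*}
The claims follow from $\be=(Eu-\bI_hu)+\bw$ and Lemmas~\ref{lem:basic} and~\ref{lem:interp}.
\end{proof}

\subsection{Estimates for the pressure}

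\begin{lemma}\label{lem:pressure}
There holds $\|\pi_hp-p_h\|\le C\hk^sN_s$.
\end{lemma}
\begin{proof}
Let $r=\pi_hp-p_h\in P_k(\Sh)$ and take $z$ from Lemma~\ref{lem:dual}. Then $\div\Sigma\bI_hz=\pi_hr=r$, and \eqref{eq:err1} shows that
\begin{align}\label{eq:rep}
\|r\|^2=(p-p_h,\div\Sigma\bI_hz)=m(\be,\bI_hz).
\end{align}
By Lemma~\ref{lem:interp} with $s=1$, we have $\tn{\bI_hz}\le\|z\|_\K+C\hk\|z\|_{H^1(\Omega)}\le C\|r\|$. So $\|r\|\le C\tn{\be}$, and Lemma~\ref{lem:velocity} applies.
\end{proof}

\subsection{Super-convergence for the pressure}

Let $\delta_{k0}=1$ for $k=0$. For $k\ge1$, terms with this factor are absent.

\begin{lemma}\label{lem:super}
Let $\Omega$ be convex and $\K\in W^{1,\infty}(\Omega)$. Then
\begin{align*}
\|\pi_hp-p_h\|\le C\hk^{s+1}\big(N_s+\delta_{k0}|f|_{H^1(\Th)}\big).
\end{align*}
\end{lemma}
\begin{proof}
We use \eqref{eq:rep} with $z=-\K\nabla\phi$ from Lemma~\ref{lem:dual}. By \eqref{eq:adj} and $\phi\in H_0^1(\Omega)$,
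\begin{align*}
m(\be,Ez)=-(\nabla\phi,u-u_h)=(\phi,\div(u-u_h)).
\end{align*}
Inserting $\div\Pi_hu=\pi_hf$, we arrive at
\begin{align*}
\|r\|^2=m(\be,\bI_hz-Ez)+(\phi,\div(\Pi_hu-u_h))+(\phi-\pi_h\phi,f-\pi_hf)=(i)+(ii)+(iii).
\end{align*}
Because of \eqref{eq:ker}, Lemma~\ref{lem:kernel} applies to $(ii)$. Lemmas~\ref{lem:interp} and~\ref{lem:kernel} with $s=1$, followed by Lemma~\ref{lem:velocity}, give
\begin{align*}
|(i)|+|(ii)|\le C\hk\big(\tn{\be}\,\|z\|_{H^1(\Omega)}+\|\Pi_hu-u_h\|\,\|\phi\|_{H^2(\Omega)}\big)\le C\hk^{s+1}N_s\|r\|.
\end{align*}
For $k\ge1$, estimate \eqref{eq:hp} and $f=\div u$ yield
\begin{align*}
|(iii)|\le C\hk^2|\phi|_{H^2(\Omega)}\,\hk^{s-1}|f|_{H^{s-1}(\Th)}\le C\hk^{s+1}N_s\|r\|.
\end{align*}
For $k=0$ we have $s=1$ and $|(iii)|\le Ch^2|\phi|_{H^1(\Omega)}|f|_{H^1(\Th)}\le Ch^2|f|_{H^1(\Th)}\|r\|$.
\end{proof}

\subsection{Post-processing for the pressure}

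We use a variant of Stenberg's procedure \cite{St91}.

\begin{problem}\label{prob:post}
Find $\bar p_h\in P_{k+1}(\Sh)$ such that, for every $S\in\Sh$,
\begin{align*}
(\nabla\bar p_h,\nabla q)_S=-(\Kmo u_h,\nabla q)_S\qquad\forall q\in P_{k+1}(S),
\end{align*}
and set $\widetilde p_h=p_h+\bar p_h-\pi_h\bar p_h$.
\end{problem}

The function $\bar p_h$ is determined up to a constant on each simplex, so $\widetilde p_h$ is unique.

\begin{lemma}\label{lem:post}
For $t\in\{s,s+1\}$ there holds
\begin{align*}
\|p-\widetilde p_h\|\le\|\pi_hp-p_h\|+C\hk\|u-u_h\|+C\hk^t|p|_{H^t(\Th)}.
\end{align*}
\end{lemma}
\begin{proof}
We have $p-\widetilde p_h=(\pi_hp-p_h)+(\mathrm{id}-\pi_h)(p-\bar p_h)$. By \eqref{eq:hp}, the norm of the second term on $S$ is at most $C\hk\|\nabla(p-\bar p_h)\|_S$. Now $\nabla\bar p_h$ is the $L^2(S)$-projection of $-\Kmo u_h$ onto $\nabla P_{k+1}(S)$, while $\nabla p=-\Kmo u$. Hence
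\begin{align*}
\|\nabla(p-\bar p_h)\|_S\le\min_{q\in P_{k+1}(S)}\|\nabla(p-q)\|_S+\|\Kmo(u-u_h)\|_S.
\end{align*}
The claim follows from \eqref{eq:hp} with $j=k+1$ and $l=1$, and summation over $S$.
\end{proof}

\subsection{Summary of the error estimates}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let (A1)--(A2) hold, and let $k\ge0$ and $1\le s\le k+1$ be integers. Then Problem~\ref{prob:main} reduces, by the patch problems \eqref{eq:local}, to a symmetric positive definite system for $p_h$ which couples only cells with a common vertex. Its solution satisfies
\begin{align}
\|u-u_h\|+\|\pi_hp-p_h\|&\le C\Big(\frac h{k+1}\Big)^s\big(\|u\|_{H^s(\Th)}+|p|_{H^{s+1}(\Th')}\big),\label{eq:main1}\\
\|p-p_h\|+\|p-\widetilde p_h\|&\le C\Big(\frac h{k+1}\Big)^s\big(\|u\|_{H^s(\Th)}+|p|_{H^s(\Th)}+|p|_{H^{s+1}(\Th')}\big).\label{eq:main2}
\end{align}
For convex $\Omega$ and $\K\in W^{1,\infty}(\Omega)$, one also has
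\begin{align}\label{eq:main3}
\|\pi_hp-p_h\|+\|p-\widetilde p_h\|\le C\Big(\frac h{k+1}\Big)^{s+1}\big(\|u\|_{H^s(\Th)}+|p|_{H^{s+1}(\Th)}+\delta_{k0}|f|_{H^1(\Th)}\big).
\end{align}
On simplicial meshes the terms with $\Th'$ are absent, and $C$ depends only on $\Omega$, $\gamma$, $s$, and the bounds for $\K$. On other meshes it may also depend on $k$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{lem:wellposed}, and \eqref{eq:main1} combines Lemmas~\ref{lem:velocity} and~\ref{lem:pressure}. Estimate \eqref{eq:main2} follows from \eqref{eq:main1}, the bound \eqref{eq:hp} for $p-\pi_hp$, and Lemma~\ref{lem:post} with $t=s$. For \eqref{eq:main3}, use Lemma~\ref{lem:super}, estimate \eqref{eq:main1}, and Lemma~\ref{lem:post} with $t=s+1$.
\end{proof}

\begin{remark}
The choice $s=k+1$ gives \eqref{eq:new}. If $\K\in W^{s,\infty}(\Th')$, then $\nabla p=-\Kmo u$ implies $|p|_{H^{s+1}(\Th')}\le C\|u\|_{H^s(\Th)}$. Also, $p-p_h$ and $\pi_hp-p_h$ have the same cell averages. For $k=1$ and $s=2$, the present method therefore satisfies all estimates of \cite[Theorem~5.10]{ER18} under the regularity assumed there.
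\end{remark}

\section{Finite elements}\label{sec:elements}

\subsection{Triangles and tetrahedra}

A basis of $W_a$ is obtained in the same way for all $k$. Let $S\subset\omega_a$, and for each vertex $c\neq a$ of $S$ let $F_c$ be the facet opposite to $c$, with unit normal $n_c$. These are the $d$ facets of $S$ through $a$, and their normals are linearly independent. A field $w\in P_k(S)^d$ is thus described by $d$ arbitrary polynomials $n_c\cdot w\in P_k(S)$. As degrees of freedom we take their values at the Lagrange nodes of degree $k$. The values of $n_c\cdot w$ at nodes on $F_c$, or its constant value if $k=0$, are shared with the neighbor across $F_c$. All other values are local to $S$. After their elimination, \eqref{eq:local} has $\binom{k+d-1}{d-1}$ unknowns per facet through $a$.

For $k=0$, the relation $v=\Sigma\bw$ forces $w_a|_S=v|_S(a)$. If $\K$ is piecewise constant, then
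\begin{align*}
(v,v')_{\K,h}=\sum_{S\in\Sh}\frac{|S|}{d+1}\sum_{a\in S}(\Kmo v\cdot v')|_S(a),
\end{align*}
and we recover the simplicial method of \cite{WY06}. For $k=1$ on a simplicial mesh, the system \eqref{eq:schur} has the same unknowns and the same cell stencil as that of \cite{ER18}.

\subsection{Quadrilaterals, hexahedra, prisms, and pyramids}

Let $\Th$ be a face-to-face mesh of convex polytopes. Number its vertices, and treat the faces in order of increasing dimension, ending with the cells. Each face is triangulated by joining its lowest-numbered vertex to the simplices in those of its facets which do not contain that vertex. This is the pulling triangulation \cite{DRS10}. It is conforming, adds no vertices, and leaves simplices undivided, so (A1) holds.

Suppose, as in \cite{ER18}, that the cells are uniformly shape regular affine images of finitely many convex reference cells. Every $S\in\Sh$ is then the image of one of the finitely many non-degenerate simplices spanned by reference vertices, and (A2) follows. This covers any conforming combination of simplices, parallelograms, parallelepipeds, prisms, and pyramids. Affine equivalence is not required by (A2), however. For instance, every convex quadrilateral which a diagonal cuts into two shape regular triangles is admissible.

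A basis of $Q_T$ is found by projecting a basis of $P_{k+1}(T)$ and removing linear dependencies. Thus $\dim Q_T\le\binom{k+1+d}d$. For $k=1$ this bound is $6$ on quadrilaterals and $10$ on hexahedra, where the affine elements of \cite{ER18} need only $3$ and $7$ pressure unknowns. For $k\ge3$ in two dimensions and $k\ge2$ in three, it is smaller than the number $(k+1)^d$ used in \cite{AKLY19} for the same order.

\section{Illustration}\label{sec:example}

On a single simplex, the lumped scalar product has a closed form. The computation, like Section~\ref{sec:mixed}, is valid for every $d\ge1$.

\begin{lemma}\label{lem:sharp}
Let the mesh consist of one simplex $S$, and let $\K=I$. Then, with $\pi_h$ acting componentwise,
\begin{align*}
(v,v)_{\K,h}=\|\pi_hv\|^2+\Big(2+\frac d{k+1}\Big)\|v-\pi_hv\|^2\qquad\forall v\in V_h.
\end{align*}
\end{lemma}
\begin{proof}
Since $\pi_hv\in V_h^*$, the exactness in Lemma~\ref{lem:lumped} reduces the claim to the case $\pi_hv=0$. Let $\bw$ be given by \eqref{eq:split}, let $\bz\in W_h$, and let $y\in P_{k+1}(S)$ be the $i$th component of $\lambda_az_a$. The field $(a-x)y$ has zero normal trace on $\partial S$. By \eqref{eq:euler}, its divergence equals $-(k+1+d)y$ up to an element of $P_k(S)$. Integration by parts gives $((a-x)\cdot\nabla v_i,y)=(k+1+d)(v_i,y)$, and summing over $i$ and $a$ we obtain
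\begin{align*}
m(\bw,\bz)=\Big(2+\frac d{k+1}\Big)(v,\Sigma\bz).
\end{align*}
Hence $\bw$ is orthogonal to $W_h\cap\ker\Sigma$, that is, $\bw=\Sigma^+v$. Now take $\bz=\bw$.
\end{proof}

Both constants in \eqref{eq:equivintro} are therefore attained. The Gauss--Lobatto rule with $k+2$ points is exact up to degree $2k+1$ and multiplies the squared norm of the Legendre polynomial of degree $k+1$ by $2+1/(k+1)$. For $d=1$, it thus coincides with \eqref{eq:lumped}.

\section{Discussion}

Weighting patchwise fields by hat functions gives multipoint flux methods of every order on simplicial, hybrid, and polytopal meshes, with no special quadrature rule to be found. The lumped scalar product keeps the three properties of Gauss--Lobatto lumping that matter here: exactness against conforming fields of one degree less, norm equivalence uniformly in the degree, and a sparse inverse.

We have not constructed nodal quadrature rules, and the vertex blocks grow with $k$. The integrals in $m$ were assumed to be evaluated exactly. Numerical integration preserves the block structure, but for non-polynomial $\Kmo$ it adds an error which we have not analyzed. Uniformity in $k$ of the error estimates is proved only for simplicial meshes, and computational efficiency remains to be tested.

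Finally, the proofs of Lemmas~\ref{lem:basic}--\ref{lem:lumped} are unchanged if normal continuity is replaced by tangential or full continuity. Formula \eqref{eq:inverse} therefore also provides sparse inverse mass matrices, with the same exactness and the bounds \eqref{eq:equiv}, for N\'ed\'elec elements of the second kind and for Lagrange elements of any degree. This suggests applications to explicit time stepping for wave equations.

\end{document}
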